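\documentclass[reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nZ}{\frac{1}{n}\mathbb{Z}}
\newcommand{\sinc}{\operatorname{sinc}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a Balian-Low type theorem]{A Short Proof of the Balian-Low Type Theorem in Principal Shift-Invariant Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of the theorem of Aldroubi, Sun and Wang that a Riesz generator $\phi$ of a principal shift-invariant space with additional invariance satisfies $\int_{\R}|\phi(x)|^2|x|^{1+\epsilon}dx=\infty$ for every $\epsilon>0$. The pigeonhole principle and Plancherel's theorem show that $\int_{\R}|\phi(x)|^2\sin^2(\pi x/N)\,dx\ge A^2/(2N)$ for every positive integer $N$, where $A$ is the lower Riesz bound. Summing over $N$ gives the theorem, including the endpoint $\epsilon=0$ due to Hardin, Northington and Powell. The same argument yields the other two obstructions of Aldroubi, Sun and Wang. An example shows that the inequality is sharp for every $N$.
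\end{abstract}

\maketitle

\section{Introduction and Main Results}

We call $\phi\in L^2:=L^2(\R)$ a \emph{Riesz generator} if, for some constants $A,B>0$,
\begin{equation}\label{riesz}
A\|c\|_{\ell^2}\le\Big\|\sum_{k\in\Z}c(k)\phi(\cdot-k)\Big\|_2\le B\|c\|_{\ell^2}
\quad\text{for all } c\in\ell^2:=\ell^2(\Z),
\end{equation}
and an \emph{orthonormal generator} if one can take $A=B=1$. The sums in \eqref{riesz} form the \emph{principal shift-invariant space} $V_2(\phi)$. The Fourier transform is normalized by $\widehat f(\xi)=\int_{\R}f(x)e^{-2\pi ix\xi}dx$.

Two familiar examples suggest that a generator cannot be well localized if its space is preserved by a non-integer translation. B-splines have compact support, but the spaces they generate are preserved only by integer shifts. The Paley-Wiener space is preserved by all translations, but its generator $\sinc x=\frac{\sin\pi x}{\pi x}$ decays slowly. Between these extremes lie the \emph{$\nZ$-invariant} spaces, those preserved by translation by $1/n$, which were characterized in \cite{ACHKM10}. For these spaces, Aldroubi, Sun and Wang proved the following analogue of the Balian-Low theorem \cite[Theorem 1.2]{ASW11}.

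\begin{thm}[Aldroubi-Sun-Wang]
Let $\phi$ be a Riesz generator, and suppose that $V_2(\phi)$ is $\nZ$-invariant for an integer $n\ge2$. Then $\int_{\R}|\phi(x)|^2|x|^{1+\epsilon}dx=\infty$ for every $\epsilon>0$.
\end{thm}

Their proof uses the characterization in \cite{ACHKM10} and a connectedness argument to find a coset of $\Z$ on which $\widehat\phi$ vanishes. Three estimates on a smooth truncation of $\phi$ then contradict the lower Riesz bound. Tessera and Wang \cite{TW14} extended this method to several generators in $\R^d$.

Hardin, Northington and Powell \cite{HNP18} reached the endpoint $\epsilon=0$, also for frames with several generators in $\R^d$. Even for one generator, their method involves a rank formula for additional invariance, a Sobolev estimate for bracket products, and a mean oscillation argument showing that $H^{1/2}$ of the torus contains no nonconstant characteristic function. Extensions to weaker basis properties, by Nitzan, Northington and Powell, appear in \cite{Nor19}.

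The proof given here needs none of these tools. It starts from \eqref{riesz}, includes the endpoint, and takes half a page. We treat only the setting of \cite{ASW11}, that of one Riesz generator on the line.

\subsection{Balian-Low type results}
Taking $t=1/n$ in our main result gives the theorem above.

\begin{theorem}\label{main}
Let $\phi$ satisfy \eqref{riesz}, and suppose that $\phi(\cdot-t)\in V_2(\phi)$ for some $t\in\R\setminus\Z$. Then
\begin{equation}\label{sine}
\int_{\R}|\phi(x)|^2\sin^2\frac{\pi x}{N}\,dx\ \ge\ \frac{A^2}{2N}\quad\text{for every integer } N\ge1.
\end{equation}
Consequently,
\begin{equation}\label{moment}
\int_{\R}|\phi(x)|^2|x|^{1+\epsilon}dx=\infty\quad\text{for every }\epsilon\ge0.
\end{equation}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item[(i)] The conclusion \eqref{moment} is due to \cite{ASW11} for $\epsilon>0$ and to \cite{HNP18} for $\epsilon=0$. Our contribution is the proof, together with the inequality \eqref{sine}, which does not seem to have been recorded.

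\item[(ii)] The idea is that the extra translation produces a function $u$ that equals $1$ wherever $\widehat\phi\ne0$ and satisfies $u(\xi+1)=e^{2\pi it}u(\xi)$. If we go from $\xi$ to $\xi+1$ in $N$ equal steps, then $u$ must change at some step, and $\widehat\phi$ vanishes at one end of that step.

\item[(iii)] Finding a jump of a quasi-periodic function on every translate of a grid, and so bounding the measure of the set of jumps from below, is the device used by Nitzan and Olsen \cite[Lemmas 1 and 2]{NO13} for Gabor systems. We use a simpler one-variable form of it. Bounding the $L^2$ differences of a function from below to show that its Fourier transform decays slowly is a familiar method for characteristic functions; see Kolountzakis and Wolff \cite{KW99}, whose result is applied to translation-invariant spaces in \cite{TW14}. The description of $V_2(\phi)$ by periodic multipliers is standard \cite{DDR94}, and the link between additional invariance and the zero set of $\widehat\phi$ comes from \cite{ACHKM10}. No result of these papers is assumed below.
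\end{itemize}
\end{remark}

The other two obstructions in \cite{ASW11} follow from the same computation. The first is \cite[Theorem 1.3]{ASW11}; its continuity hypothesis holds whenever $\phi\in L^1$.

\begin{theorem}\label{freq}
Under the hypotheses of Theorem \ref{main}, if $\widehat\phi$ is continuous, then $\sup_{\xi\in\R}|\widehat\phi(\xi)||\xi|^{1/2+\epsilon}=\infty$ for every $\epsilon>0$.
\end{theorem}

The second is \cite[Theorem 1.1]{ASW11}.

\begin{theorem}\label{transl}
If $\phi$ is a Riesz generator and $V_2(\phi)$ is invariant under all translations, then $\phi\notin L^1$.
\end{theorem}

\subsection{Optimality of the inequality}
Neither the constant in \eqref{sine} nor the exponent in \eqref{moment} can be improved, whatever the value of $n$.

\begin{theorem}\label{sharp}
For an integer $n\ge2$, let $\phi_n(x)=2^{-1/2}(1+e^{2\pi inx})\sinc x$. Then $\phi_n$ is an orthonormal generator, the translations that preserve $V_2(\phi_n)$ are exactly those by elements of $\nZ$, and $\phi_n$ gives equality in \eqref{sine}, with $A=1$, for every $N\ge1$. Moreover, $\int_{\R}|\phi_n(x)|^2(1+|x|)^{1-\epsilon}dx<\infty$ for every $\epsilon>0$.
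\end{theorem}

\begin{remark}
The optimality of the exponent was already shown in \cite{ASW11}. Theorems 1.4 and 1.5 of that paper also construct integrable generators with this decay. We do not reprove those constructions.
\end{remark}

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}
We first rewrite \eqref{riesz} in the Fourier domain. For $c\in\ell^2$, the Fourier transform of $\sum_k c(k)\phi(\cdot-k)$ is $m\widehat\phi$, where $m(\xi)=\sum_k c(k)e^{-2\pi ik\xi}$. This is clear for finite sums, and follows in general by taking a subsequence of partial sums along which both sides converge almost everywhere. For a measurable $1$-periodic set $E\subset\R$, let $\mu(E)$ be the Lebesgue measure of $E\cap[0,1)$; it does not change when $E$ is translated. Choosing $m=\chi_E$ in \eqref{riesz} gives
\begin{equation}\label{lower}
\int_E|\widehat\phi(\xi)|^2d\xi\ge A^2\mu(E).
\end{equation}

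\begin{proof}[Proof of Theorem \ref{main}]
Since $\phi(\cdot-t)\in V_2(\phi)$, there is a measurable $1$-periodic function $m$ with $e^{-2\pi it\xi}\widehat\phi(\xi)=m(\xi)\widehat\phi(\xi)$ almost everywhere. Redefine $\widehat\phi$ to be $0$ on the exceptional null set, and put $u(\xi)=e^{2\pi it\xi}m(\xi)$. Then
\begin{equation}\label{u}
u(\xi+1)=e^{2\pi it}u(\xi)\ \text{ for all }\xi,\qquad u(\xi)=1\ \text{ whenever }\widehat\phi(\xi)\ne0.
\end{equation}
The set $\{u=0\}$ is $1$-periodic and $\widehat\phi$ vanishes on it, so it is null by \eqref{lower}. As $t\notin\Z$, it follows that $u(\xi+1)\ne u(\xi)$ almost everywhere.

Fix $N\ge1$ and consider the set
\[
D=\{\xi\in\R\,|\ u(\xi+1/N)\ne u(\xi)\},
\]
which is $1$-periodic by \eqref{u}. If $u(\xi+1)\ne u(\xi)$, then one of the points $\xi+j/N$, $0\le j<N$, lies in $D$. Thus $N$ translates of $D$ cover almost all of $\R$, and
\[
\mu(D)\ge1/N.
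\]
For $\xi\in D$, the values $u(\xi)$ and $u(\xi+1/N)$ are not both $1$, so one of $\widehat\phi(\xi)$ and $\widehat\phi(\xi+1/N)$ is zero. Writing $\Delta_N(\xi)=\widehat\phi(\xi+1/N)-\widehat\phi(\xi)$ and using \eqref{lower} twice, we get
\begin{equation}\label{key}
\int_D|\Delta_N|^2=\int_{D+1/N}|\widehat\phi|^2+\int_D|\widehat\phi|^2\ \ge\ 2A^2\mu(D)\ \ge\ \frac{2A^2}{N}.
\end{equation}
Now $\Delta_N$ is the Fourier transform of $(e^{-2\pi ix/N}-1)\phi(x)$, so Plancherel's theorem gives
\begin{equation}\label{planch}
\int_{\R}|\Delta_N|^2=4\int_{\R}|\phi(x)|^2\sin^2\frac{\pi x}{N}\,dx,
\end{equation}
and \eqref{sine} follows.

Finally, sum \eqref{sine} over $N$. Since
\[
\sum_{N=1}^\infty\sin^2\frac{\pi x}{N}\le\int_0^\infty\min\Big(1,\frac{\pi^2x^2}{s^2}\Big)ds=2\pi|x|
\]
and the harmonic series diverges, $\int_{\R}|\phi(x)|^2|x|\,dx=\infty$. This implies \eqref{moment}, because $|x|\le1+|x|^{1+\epsilon}$ and $\phi\in L^2$.
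\end{proof}

\subsection{Proof of Theorem \ref{freq}}
Since $D$ is $1$-periodic, the left side of \eqref{key} is the integral of $\sum_k|\Delta_N(\xi+k)|^2$ over $D\cap[0,1)$, a set of measure $\mu(D)>0$. Hence, under the hypotheses of Theorem \ref{main},
\begin{equation}\label{sup}
\esssup_{\xi\in[0,1)}\ \sum_{k\in\Z}|\Delta_N(\xi+k)|^2\ge2A^2\quad\text{for every }N\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{freq}]
If the conclusion fails for some $\epsilon>0$, then the continuous function $\widehat\phi$ is $O((1+|\xi|)^{-1/2-\epsilon})$. The left side of \eqref{sup} is at most $\sum_k\max_{[k,k+1]}|\Delta_N|^2$. The $k$-th term of this series is $O((1+|k|)^{-1-2\epsilon})$ uniformly in $N$, and by continuity it tends to $0$ as $N\to\infty$. By dominated convergence the sum tends to $0$, which contradicts \eqref{sup}.
\end{proof}

\subsection{Proof of Theorem \ref{transl}}
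\begin{proof}
Apply the argument above with an irrational $t$. By \eqref{u}, for each $\xi$ there is at most one $k\in\Z$ with $u(\xi+k)=1$, and hence at most one with $\widehat\phi(\xi+k)\ne0$. The sum in \eqref{sup} therefore has at most two nonzero terms, so $\|\Delta_N\|_\infty\ge A$ for every $N$. If $\phi$ were integrable, dominated convergence would give $\|\Delta_N\|_\infty\le2\int_{\R}|\phi(x)||\sin(\pi x/N)|\,dx\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
\begin{proof}
With $I=[-1/2,1/2)$, we have $\widehat{\phi_n}=2^{-1/2}(\chi_I+\chi_{I+n})$. Thus $\|m\widehat{\phi_n}\|_2=\|m\|_{L^2(I)}$ for every $1$-periodic $m$, and $\phi_n$ is an orthonormal generator. The space $V_2(\phi_n)$ consists of the $f\in L^2$ such that, almost everywhere, $\widehat f=0$ outside $I\cup(I+n)$ and $\widehat f(\xi+n)=\widehat f(\xi)$ for $\xi\in I$. Multiplication of $\widehat f$ by $e^{-2\pi it\xi}$ preserves these conditions exactly when $nt\in\Z$.

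For $\phi=\phi_n$, the function $|\Delta_N|^2$ equals $1/2$ on the four disjoint intervals $[a-1/N,a)$ with $a\in\{\pm1/2,\ n\pm1/2\}$, and vanishes elsewhere. Its integral is $2/N$, so \eqref{planch} gives equality in \eqref{sine}. The last assertion follows from $|\phi_n(x)|\le\sqrt2\min\big(1,1/(\pi|x|)\big)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ACHKM10}
A.~Aldroubi, C.~Cabrelli, C.~Heil, K.~Kornelson and U.~Molter, \emph{Invariance of a shift-invariant space}, J. Fourier Anal. Appl. \textbf{16} (2010), 60--75; arXiv:0804.1597.

\bibitem{ASW11}
A.~Aldroubi, Q.~Sun and H.~Wang, \emph{Uncertainty principles and Balian-Low type theorems in principal shift-invariant spaces}, Appl. Comput. Harmon. Anal. \textbf{30} (2011), 337--347; arXiv:1008.4296.

\bibitem{DDR94}
C.~de Boor, R.~A. DeVore and A.~Ron, \emph{The structure of finitely generated shift-invariant spaces in $L_2(\R^d)$}, J. Funct. Anal. \textbf{119} (1994), 37--78.

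\bibitem{HNP18}
D.~P. Hardin, M.~C. Northington V and A.~M. Powell, \emph{A sharp Balian-Low uncertainty principle for shift-invariant spaces}, Appl. Comput. Harmon. Anal. \textbf{44} (2018), 294--311; arXiv:1510.04855.

\bibitem{KW99}
M.~N. Kolountzakis and T.~Wolff, \emph{On the Steinhaus tiling problem}, Mathematika \textbf{46} (1999), 253--280.

\bibitem{NO13}
S.~Nitzan and J.-F. Olsen, \emph{A quantitative Balian-Low theorem}, J. Fourier Anal. Appl. \textbf{19} (2013), 1078--1092; arXiv:1205.0163.

\bibitem{Nor19}
M.~Northington V, \emph{Uncertainty principles for Fourier multipliers}, arXiv:1907.08812.

\bibitem{TW14}
R.~Tessera and H.~Wang, \emph{Uncertainty principles in finitely generated shift-invariant spaces with additional invariance}, J. Math. Anal. Appl. \textbf{410} (2014), 134--143; arXiv:1111.3990.

\end{thebibliography}

\end{document}
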